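\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}\newcommand{\LA}{\mathrm{LA}}
\newcommand{\NTP}{\mathrm{NTP}_2}\newcommand{\Tfin}{T_{\mathrm{fin}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{A Dichotomy for Ordered and Valued Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C45, 03C60; Secondary 03C62, 06F25}
\keywords{ordered modules, valued modules, linear arithmetic, NIP}

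\begin{abstract}
We prove that every ordered module, and more generally every module with any number of group orders and valuations, either is NIP or, in a saturated extension, interprets an infinite model of the monadic theory of finite linear orders. The first case is characterized by a chain condition on subgroups, the second by the presence of a generalized continued fraction. In particular, NIP, $\NTP$ and $k$-dependence coincide for these structures.

As applications, we characterize the NIP models of linear arithmetics, as asked by Glivick\'y and Pudl\'ak, and we construct an $\omega$-increasing ordered difference group that is not NIP, answering a question of Chernikov and Hils.
\end{abstract}

\maketitle

\section{Introduction}

An abelian group stays tame if one adds to it either scalars or an order. Every module is stable, by the Baur--Monk quantifier elimination \cite{Bau}, and every ordered abelian group is NIP, by a theorem of Gurevich and Schmitt \cite{GS}. Much less is understood when both are present.

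Ordered modules occur as value groups of valued difference fields. With this motivation, Chernikov and Hils \cite{CH} raised the problem of determining which ordered difference groups are $\NTP$ or NIP. They asked whether all ordered modules, or at least all $\omega$-increasing ordered difference groups, are NIP \cite[Question 5.9]{CH}. Ordered modules also occur as models of the linear arithmetics $\LA_\kappa$, that is, of Presburger arithmetic with $\kappa$ scalar multiplications and full induction. Glivick\'y and Pudl\'ak \cite{GP} coded a nonstandard piece of multiplication into the continued fraction of a ratio of two scalars. This gave an ordered module that is not NIP, and they asked whether the NIP models with two or more scalars can be characterized.

The positive results known to us treat particular classes, each with its own quantifier elimination. Examples are ordered abelian groups \cite{ClH}, the integers with valuations \cite{AE,Cla}, and certain valued modules and vector spaces \cite{BP,FT}.

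\medskip

In this paper we prove a dichotomy for all \emph{linear structures}: abelian groups expanded by arbitrary subgroups of their Cartesian powers, group orders and valuations (Theorem \ref{main}). A saturated linear structure is NIP if and only if the families of subgroups obtained from convex subgroups and valuation balls by linear algebra and limits satisfy the chain condition of Baldwin and Saxl \cite{BS}. In that case we also describe the definable sets (Proposition \ref{qe}). If the condition fails, the structure contains an abstract continued fraction and interprets an infinite model of the monadic theory of finite linear orders, hence an infinite Boolean algebra. Thus continued fractions, the tool of \cite{GP}, are in a general form the only source of the independence property. Moreover, the two classes that Chernikov and Hils asked about are the same.

One cannot replace monadic logic by arithmetic here. The ordered group $\Z$ with the $2$-adic valuation is B\"uchi arithmetic, which is decidable and not NIP.

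\medskip

We give two applications. In Section \ref{sec:la} we show that a model of $\LA_\kappa$ is NIP if and only if its systems of linear inequalities have no infinite sequence of best approximations, in a sense made precise there. In Section \ref{sec:diff} we answer the second part of \cite[Question 5.9]{CH} negatively.

\medskip

Hieronymi and Walsberg \cite{HW} found that monadic logic marks a boundary of tameness for expansions of the real line. Chain conditions in $\NTP$ groups were studied in \cite{CKS}. We use the counting argument of Baur and Monk and the elimination of quantifiers for monotone relations due to Simon \cite{Sim}. Our limits of chains of subgroups generalize the groups $H^{[m]}$ of \cite{ClH}.

\section{Preliminaries}

\subsection{Linear structures}

A \emph{linear structure} $\M$ is an abelian group $M$ with any number of predicates of the following kinds:
\begin{itemize}
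\item subgroups of powers $M^n$;
\item \emph{orders}, i.e. translation invariant linear orders on $M$;
\item \emph{valuations}, i.e. total preorders $\preceq$ on $M$ such that every set $\{x;\,x\preceq e\}$ is a subgroup.
\end{itemize}
Scalars and automorphisms are represented by their graphs. From now on, $\M$ is a $\beth_\omega$-saturated linear structure, and \emph{small} means of cardinality less than $\beth_\omega$. Definitions and interpretations may use parameters. For NIP and related notions see \cite{Guide}.

A \emph{chain} is a family linearly ordered by inclusion. A chain of subgroups of $M^n$ is \emph{complete} if it contains $M^n$ and is closed under unions and intersections of nonempty subfamilies. The \emph{completion} of a chain consists of $M^n$ and all these unions and intersections. Each order has the complete chain of its convex subgroups. Each valuation has the complete chain of those subgroups that are initial segments of $\preceq$. These are the \emph{basic chains}.

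A \emph{pp-operation} is an operation on subgroups $X_i$ of powers of $M$ of the form
$$
\Phi(X_1,\dots,X_k)=\{x;\ (\exists y_1\in X_1)\dots(\exists y_k\in X_k)\ (x,y_1,\dots,y_k)\in G\},\qquad k\geq0,
$$
where $G$ is defined by a primitive positive formula from $+$ and the subgroup predicates. Sums, intersections, products and projections are pp-operations. These operations are closed under composition, are monotone, and commute with directed unions.

By a \emph{family} of subgroups we mean a set of subgroups of one power $M^n$. We put $\Phi(\K_1,\dots,\K_k)=\{\Phi(X_1,\dots,X_k);\,X_i\in\K_i\}$. We write $\K^\cap$ for the family of all intersections of members of $\K$ (including $M^n$), and $\K^\cup$ for the family of their directed unions. The \emph{generated families} are those obtained from the basic chains by finitely many applications of these three constructions.

A family $\K$ has \emph{breadth} at most $N$ if there are no elements $x_0,\dots,x_N$ and groups $X_0,\dots,X_N\in\K$ such that $x_i\in X_j\Leftrightarrow i\neq j$. If every member of $\K$ is an intersection of members of $N$ fixed chains, then $\K$ has breadth at most $N$.

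\subsection{Gauges}

The groups above are usually not definable, so we approximate them from inside. A \emph{gauge} for $\K$ is a sequence of $\emptyset$-definable families of sets $D_m(e)\sub M^n$, $m\in\N$, where $e$ ranges over a fixed power of $M$, such that:
\begin{itemize}
\item $0\in D_m(e)=-D_m(e)$ and $D_m(e)+D_m(e)\sub D_{m+1}(e)$;
\item the group $\gen e=\bigcup_m D_m(e)$ belongs to $\K$;
\item for $X\in\K$ and finite $F\sub X$ there is $e$ with $F\sub D_0(e)$ and $\gen e\sub X$.
\end{itemize}
The basic chains have the gauges $|x|\leq2^m|e|$ and $x\preceq e$. If $\K_1,\dots,\K_k$ are gauged, then so is $\Phi(\K_1,\dots,\K_k)$: substitute the sets $D_m(e_i)$ for the $X_i$. Saturation gives the following at once.

\begin{lem}\label{approx}
Let $\K$ be gauged and of breadth at most $N$. For every $m$ there is $m'\geq m$ for which there are no $x_i,e_i$ $(i\leq N)$ with $x_i\in D_m(e_j)$ for $i\neq j$ and $x_i\notin D_{m'}(e_i)$.
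\end{lem}

The next proof combines sampling with the minimax theorem, as is done for sample compression in \cite{MY}.

\begin{lem}\label{hull}
If $\K$ is gauged and of finite breadth, then $\K^\cap$ has a gauge in which $e$ is a tuple of elements of $M^n$ and $\gen e$ is the least member of $\K^\cap$ containing them.
\end{lem}

\begin{proof}
Let $N\geq1$ bound the breadth. Put $L=N^2(N+1)$, $m_1=0'$ and $m_2=m_1'$. For a tuple $f$ of elements of $M^n$ let
$$h_m(f)=\bigcap\{D_m(e);\ f\sub D_0(e)\}.$$
By saturation, $\bigcup_m h_m(f)=\bigcap\{\gen e;\,f\sub D_0(e)\}$. This is the least member of $\K^\cap$ containing $f$. Hence the sets $h_{m_2+m}(f)$, for $L$-tuples $f$, form the required gauge, provided that every finite nonempty $F$ is contained in $h_{m_2}(f)$ for some $f\in F^L$.

By the choice of $m_1$, at most $N$ entries of any tuple lie outside $h_{m_1}$ of the remaining entries. So if $x$ and the $L$ entries of $f$ are drawn independently from any distribution on $F$, then $x\notin h_{m_1}(f)$ with probability at most $N/(L+1)$. By the minimax theorem there is a distribution of $f\in F^L$ for which this bound holds for each fixed $x\in F$.

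Suppose that for each $f$ there is $x(f)\in F\setminus h_{m_2}(f)$. Draw $f_0,\dots,f_N$ independently from the last distribution. With positive probability $x(f_i)\in h_{m_1}(f_j)$ for all $i\neq j$. Choose $e_j$ with $f_j\sub D_0(e_j)$ and $x(f_j)\notin D_{m_2}(e_j)$. Then $x(f_i)\in D_{m_1}(e_j)$ for $i\neq j$, contrary to the choice of $m_2$.
\end{proof}

Call a family \emph{regular} if it has the form $\{W_1\cap\dots\cap W_N;\,W_j\in\W_j\}$ for complete chains $\W_j$, and has a gauge in which $\gen e$ is its least member containing the entries of $e$. The basic chains are regular. A regular family has finite breadth. It is closed under intersections and directed unions, as one sees by taking for $W_j$ the least member of $\W_j$ containing a given group.

\begin{cor}\label{regular}
Let $\K$ be gauged, and let every member of $\K$ be an intersection of members of $N$ fixed chains contained in $\K$. Then the completions of these chains define a regular family $\overline\K$, and $\K\sub\overline\K\sub(\K^\cap)^\cup$.
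\end{cor}

\begin{proof}
We have $\K^\cap\sub\overline\K\sub(\K^\cap)^\cup$, so the gauge from Lemma \ref{hull} works for $\overline\K$.
\end{proof}

\subsection{Ladders and continued fractions}\label{sec:cf}

A \emph{ladder} in a subgroup $G$ of $M^n\times M^{n'}$ is a finite or infinite sequence of elements $g_t=(x_t,y_t)\in G$, $t\geq1$, together with subgroups $X_0\sub X_1\sub\cdots$ of $M^n$ and $Y_1\supseteq Y_2\supseteq\cdots$ of $M^{n'}$, such that
\begin{equation}\label{ladder}
g_t\in X_t\times Y_t,\qquad (x_t,0)\notin G+X_{t-1}\times Y_{t+1}.
\end{equation}
Informally, the error $y_t$ cannot be made much smaller by a small change of $x_t$. Subsequences of ladders are ladders. Since $(x_s,0)=g_s-(0,y_s)$, we have
\begin{equation}\label{indep}
(x_s,0)\in G+X_{t-1}\times Y_{t+1}\ \Leftrightarrow\ s\neq t.
\end{equation}
The ladder has \emph{factors} $B^1_t,\dots,B^k_t$ if each of these sequences of groups is strictly monotone, $X_t$ is the product of the increasing ones, and $Y_t$ is the product of the decreasing ones.

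\begin{lem}\label{stretch}
Let $\mathcal G$ be gauged and $\K_1,\dots,\K_k$ regular. Suppose that members of $\mathcal G$ contain arbitrarily long ladders with factors from $\K_1,\dots,\K_k$. Then some $\gen e\in\mathcal G$ contains an infinite such ladder with all $g_t\in D_0(e)$.
\end{lem}

\begin{proof}
In a finite ladder, replace $G$ by $\gen e\sub G$ with all $g_t\in D_0(e)$. Going upwards through each factor, replace $B_t$ by $\gen{e_t}\sub B_t$. Choose $e_t$ so that $D_0(e_t)$ contains the corresponding component of $g_t$, the entries of the preceding parameter, and an element outside the preceding group. These requirements and the second half of \eqref{ladder} are expressed by a partial type, and they imply strict monotonicity. Now use saturation.
\end{proof}

A \emph{norm} is a definable family of subsets of some $M^n$, all containing $0$, that is a chain. A \emph{ball} of a norm is a subgroup that is a union of its members. Each basic chain consists of balls of one norm. A \emph{continued fraction with $k$ norms} is an infinite ladder with $k$ factors, each consisting of balls of one norm, in a group $G$ such that:
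\begin{itemize}
\item $G$ is the union of definable sets $G_0\sub G_1\sub\cdots$, and all $g_t\in G_0$;
\item there is a single formula such that every finite subset of $G$ lies in an instance of that formula contained in $G$.
\end{itemize}
Both conditions hold if $G$ is definable.

The name comes from the setting of \cite{GP}. Let $a,b>0$ be scalars taken from a model of Peano arithmetic, and let the continued fraction of $a/b$ have nonstandard length. Choose convergents $v_t/u_t$, $t\in\N$, infinitely far apart, such that $r_t=au_t-bv_t$ satisfies $0<u_t|r_t|<b/2$. This is possible by \cite[Theorem 18]{Khi}. Let $X_t$ and $Y_t$ be the convex subgroups generated by $u_t$ and $r_t$. Then the pairs $(u_t,r_t)$ form a ladder in the group $G$ of all pairs $(u,au-bv)$. Indeed, if $(u,r)\in G$, $u-u_t\in X_{t-1}$ and $r\in Y_{t+1}$, then $ur_t-u_tr$ would be a nonzero multiple of $b$ of absolute value less than $b$.

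\section{Tame and wild linear structures}

Let $\Tfin$ be the common theory of the two-sorted structures $\gen{A,\mathcal P(A),<,\in}$, where $A$ is a finite linear order.

\begin{thm}\label{main}
For a $\beth_\omega$-saturated linear structure $\M$, the following are equivalent:
\begin{enumerate}[1)]
\item $\M$ is NIP.
\item Every generated family has finite breadth.
\item There is no continued fraction with two norms in $\M$.
\item $\M$ does not interpret an infinite model of $\Tfin$.
\end{enumerate}
\end{thm}

An infinite Boolean algebra contains every finite Boolean algebra with $0\neq1$. It therefore has $\mathrm{TP}_2$ and the $k$-independence property for all $k$, which gives:

\begin{cor}\label{collapse}
A linear structure that is $\NTP$, or $k$-dependent for some $k$, is NIP. This applies in particular to all ordered modules and all ordered difference groups.
\end{cor}

We prove Theorem \ref{main} in three steps. In subsection \ref{sec:corners} we try to decompose each generated family into finitely many chains, and call $\M$ narrow if this always succeeds. We show there that narrowness is equivalent to 2). In subsection \ref{sec:wild} we show that 4) implies 3) and that 3) implies narrowness. In subsections \ref{sec:rel}--\ref{sec:qe} we show that narrow structures are NIP. The implication 1)$\Rightarrow$4) is clear.

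\subsection{Corners}\label{sec:corners}

Let $\K_1,\dots,\K_m$ be regular and let $\Phi_0$ be a pp-operation. Writing each argument as an intersection of members of chains, we get
$$\Phi_0(\K_1,\dots,\K_m)=\Phi(\W_1,\dots,\W_k)$$
with complete chains $\W_i$. Order $\prod\W_i$ coordinatewise. A \emph{corner} is a tuple $Z$ that, for some element $a$, is maximal with $a\notin\Phi(Z)$. Since $\Phi$ commutes with directed unions, Zorn's lemma gives
\begin{equation}\label{cornereq}
\Phi(W)=\bigcap\{\Phi(Z);\ Z\geq W,\ Z\text{ a corner}\}.
\end{equation}

By Ramsey's theorem, a sufficiently large antichain in a product of $k$ chains contains a long sequence in which each coordinate is strictly increasing, strictly decreasing or constant. We call such a sequence \emph{homogeneous} and denote the three sets of coordinates by $I^+,I^-,I^0$. The first two are nonempty.

\begin{lem}\label{corners}
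If the set of corners is not a union of finitely many chains, then there is an infinite ladder with factors from the families $\K_i$, in a group that is the value of a pp-operation at members of these families.
\end{lem}

\begin{proof}
By Dilworth's theorem there are arbitrarily long homogeneous antichains of corners $Z^0,Z^1,\dots$. Let $P_t$ and $Q_t$ be the products of the coordinates of $Z^t$ in $I^+$ and in $I^-$. Let $G$ define $\Phi$. For an element $a$, let $S(a)$ be the projection to the coordinates $I^+\cup I^-$ of
$$\{y;\ (a,y)\in G,\ y_i\in Z^0_i\text{ for }i\in I^0\}.$$
If nonempty, this is a coset of the group $G'=S(0)$.

Let $Z^t$ be a corner for $a$. Then $S(a)$ misses $P_t\times Q_t$, but contains some $(x,y)\in P_{t+1}\times Q_t$ and some $(x',y')\in P_t\times Q_{t-1}$. Put $g_t=(x-x',y-y')\in G'$. If $(x-x',0)\in G'+P_t\times Q_t$, then $(x',y)\in S(a)+P_t\times Q_t$, which is impossible. So the $g_t$ form a ladder in $G'$ with $X_t=P_{t+1}$ and $Y_t=Q_{t-1}$. Apply Lemma \ref{stretch}.
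\end{proof}

If the corners are a union of chains $\ZZ_1,\dots,\ZZ_N$, then by \eqref{cornereq} we may apply Corollary \ref{regular} to the chains $\Phi(\ZZ_j)$. It yields a regular family containing $\Phi_0(\K_1,\dots,\K_m)$. Call a regular family \emph{constructed} if it arises from the basic chains by finitely many such steps. Each constructed family lies in a generated family. Call $\M$ \emph{narrow} if the corners are a union of finitely many chains for every $\Phi_0$ and all constructed $\K_i$.

If $\M$ is narrow, then by induction every generated family lies in a constructed one, and so has finite breadth. If $\M$ is not narrow, Lemma \ref{corners} and \eqref{indep} give a generated family of infinite breadth. Thus narrowness is equivalent to 2).

\subsection{The wild case}\label{sec:wild}

We first replace the factors of the ladder from Lemma \ref{corners} by members of basic chains. For a group $H$ and a product $c$ of members of basic chains, put $H[c]=\{x;\,(\exists u\in c)(x,u)\in H\}$. Say that a monotone sequence of groups $(X_t)_{t\in\N}$ is \emph{boxed} if there are $H$ and products $c_t$ such that:
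\begin{itemize}
\item $H$ is the value of a pp-operation at members of constructed families;
\item each coordinate of $c_t$ runs strictly monotonically through one basic chain, in the direction of $(X_t)$;
\item $H[c_t]$ lies between $X_t$ and $X_{t+1}$ for every $t$.
\end{itemize}

\begin{lem}\label{boxed}
Every monotone sequence in a constructed family has a boxed subsequence.
\end{lem}

\begin{proof}
Subsequences of boxed sequences are boxed. A pp-operation applied to boxed sequences of one direction gives a boxed sequence. Constant sequences are boxed, with no coordinates in $c_t$, and so are strictly monotone sequences in basic chains.

We use induction on the construction. Write $X_t$ as the intersection of the least members of the chains of the family that contain it. This reduces the claim to a strictly monotone sequence in the completion of a chain $\Phi(\ZZ)$. The group $X_{2t+1}$ is a union or an intersection of members of $\Phi(\ZZ)$. Hence some $\Phi(Z_t)$, $Z_t\in\ZZ$, lies strictly between $X_{2t}$ and $X_{2t+2}$. The tuples $Z_t$ are monotone, so by induction a subsequence $\Phi(Z_{t_r})$ is boxed, say by $H[c_r]$. Then $H[c_r]$ lies between $X_{2t_r}$ and $X_{2t_{r+2}}$, and we keep the even $r$.
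\end{proof}

\begin{lem}\label{exists}
If $\M$ is not narrow, it has a continued fraction with some number of norms.
\end{lem}

\begin{proof}
Take the ladder from Lemma \ref{corners}, in a group $G$. By Lemma \ref{boxed} we may assume that $X_t\sub H_1[c_t]\sub X_{t+1}$ and $Y_t\supseteq H_2[d_t]\supseteq Y_{t+1}$. Let
$$G'=\{(u,v);\ (\exists(x,y)\in G)\ ((x,u)\in H_1\text{ and }(y,v)\in H_2)\}.$$
Choose $u_t\in c_{2t}$ and $v_t\in d_{2t-1}$ with $(x_{2t},u_t)\in H_1$ and $(y_{2t},v_t)\in H_2$. If $(u_t,0)\in G'+c_{2t-2}\times d_{2t+1}$, then some $(x,y)\in G$ has $x-x_{2t}\in H_1[c_{2t-2}]\sub X_{2t-1}$ and $y\in H_2[d_{2t+1}]\sub Y_{2t+1}$. This contradicts \eqref{ladder}. So the $(u_t,v_t)$ form a ladder in $G'$ with factors from basic chains. The group $G'$ belongs to a gauged family, and Lemma \ref{stretch} gives a continued fraction.
\end{proof}

The next lemma reduces the number of norms. The idea is that some two factors must interact while the others are held constant. Then either these two carry a ladder of their own, or their interaction lets us merge them definably into one norm.

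\begin{lem}\label{two}
If $\M$ has a continued fraction, it has one with two norms.
\end{lem}

\begin{proof}
Take one with the least possible number $k$ of norms; by \eqref{ladder}, $k\geq2$. Write $g_t=(g_t^1,\dots,g_t^k)$. Choose a member $Q^i_t\sub B^i_t$ of the $i$-th norm that contains $g^i_t$ and is not contained in the next smaller ball of that factor. By Ramsey's theorem and saturation, replace $(g_t,Q^1_t,\dots,Q^k_t)_t$ by a sequence indexed by $\Q$ and indiscernible over the parameters of the norms and of the sets $G_m$.

Say that $s$ is \emph{$i$-below} $t$ if $Q^i_s\subsetneq Q^i_t$. This means $s<t$ for increasing factors and $s>t$ for decreasing ones, and it implies $Q^i_s-Q^i_s\sub Q^i_t$. So $A^i_t=\bigcup\{Q^i_s;\,s\text{ is $i$-below }t\}$ is a ball, and
\begin{equation}\label{dense}
g_t\in G_0\cap\prod_iQ^i_t,\qquad(x_t,0)\notin G+\prod_iA^i_t.
\end{equation}

Suppose we are given $i\neq j$, rationals $s_l$ for $l\neq i,j$, and an open interval $\Omega$ whose closure contains no $s_l$. Let $G'$ be the projection to the components $i,j$ of
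$$\{g\in G;\ g^l\in A^l_{s_l}\text{ for }l\neq i,j\}.$$
It is an increasing union of definable sets $G'_m$ whose parameters involve no index from $\Omega$. Its finite subsets lie in instances of one formula contained in $G'$.

A \emph{rectangle} is a product of two nondegenerate closed subintervals of $\Omega$. Let $A^i_-\sub A^i_+$ be the balls at the ends of its first side, and $A^j_-\sub A^j_+$ those at the ends of its second side. A \emph{witness} for the rectangle is a pair
$$(y,z)\in G'\cap(A^i_+\times A^j_+)\quad\text{with}\quad(y,0)\notin G'+A^i_-\times A^j_-.$$
By saturation and indiscernibility, the existence of a witness in $G'_m$ depends only on the order type of the four endpoints.

\medskip
\emph{Step 1. The data can be chosen so that all squares $[s,u]^2$ have witnesses.} By \eqref{dense}, for some component of $x_t$, say the first, the statement
\begin{equation}\label{stmt}
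(g^1_{s_1},0,\dots,0)\in G+\prod_lA^l_{s_l}
\end{equation}
is false when each $s_l$, $l>1$, is $l$-below $s_1$. It is true when each $s_l$ is $l$-above $s_1$. For distinct $s_1,\dots,s_k$ its truth depends only on their order. So it is changed by some transposition of two neighbours $s_i,s_j$. Fix the other $s_l$, and choose $\Omega$ in the gap containing $s_i$ and $s_j$. Suppose that a square has no witness. Below, $s_i$ and $s_j$ range over the interior of its side.

If $1\in\{i,j\}$, say $i=1$, take $s_j$ to be $j$-above $s_1$. Then \eqref{stmt} holds by monotonicity. It gives $(y,z)\in G'\cap(A^1_+\times A^j_+)$ with $y\in g^1_{s_1}+A^1_{s_1}$. As this pair is not a witness, \eqref{stmt} holds for all $s_j$, a contradiction.

If $1\notin\{i,j\}$, then \eqref{stmt} says that a fixed coset $S$ of $G'$ meets $A^i_{s_i}\times A^j_{s_j}$. Let $(y,z)\in S\cap(A^i_s\times A^j_u)$ and $(y',z')\in S\cap(A^i_{s'}\times A^j_{u'})$. Their difference is not a witness. Hence $(y,z')\in S+A^i_-\times A^j_-$, and $S$ meets $A^i_s\times A^j_{u'}$. But $s<u$ and $s'<u'$ do not exclude $s>u'$, and similarly with the order reversed. This is again a contradiction.

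\medskip
\emph{Step 2.} Suppose that the factors $i,j$ have opposite directions, or that some rectangle with disjoint sides has a witness. In either case there is an infinite sequence of rectangles of one order type, with witnesses, whose first sides are disjoint and go $i$-upwards and whose second sides are disjoint and go $j$-downwards. Choose the witnesses in one set $G'_m$. With the balls $A^i_+$ and $A^j_+$ they form a continued fraction with two norms, and we are done.

\medskip
\emph{Step 3.} In the remaining case the two factors have the same direction, say increasing; the other direction is symmetric. Fix $a<b$ in $\Omega$, and fix $m$ such that squares have witnesses in $G'_m$. For members $P,Q$ of the $i$-th and $j$-th norms, let $R(P,Q)$ be the statement
$$(\forall(y,z)\in G'_m\cap(P\times Q^j_b))\ \ (y,0)\in G'_{m'}+Q^i_a\times Q.$$
Let $a<s<u<b$. Choose $s<s'<u$ and $b'>b$ in $\Omega$. The rectangle $[a,s']\times[u,b']$ has no witness, so by saturation $R(Q^i_s,Q^j_u)$ holds for some $m'$. By indiscernibility one $m'$ works for all such $s,u$, and we fix it. If $a<u<s<b$, then $R(Q^i_s,Q^j_u)$ fails, as a witness for $[u',s]^2$ with $u<u'<s$ shows.

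The relation $R$ is preserved by shrinking $P$ and by enlarging $Q$. Hence the sets
$$\widehat P=P\times\bigcap\{Q;\ R(P,Q)\}$$
form a norm. For $a<u<s<u'<b$ we have $Q^i_s\times Q^j_u\sub\widehat{Q^i_s}\sub Q^i_s\times Q^j_{u'}$. Therefore $A^i_t\times A^j_t$ is a ball of this norm for $a<t<b$.

Choose $s_0<t_1<s_1<t_2<\cdots$ in $(a,b)$. By \eqref{dense}, the $g_{t_r}$ form a ladder with increasing factors $A^l_{s_r}$ and decreasing factors $A^l_{s_{r-1}}$. Merging the factors $i$ and $j$ gives a continued fraction with $k-1$ norms, contrary to the choice of $k$.
\end{proof}

\begin{lem}\label{mso}
If $\M$ has a continued fraction with two norms, then it interprets an infinite model of $\Tfin$.
\end{lem}

\begin{proof}
Fix $N$. Choose $G_*\sub G$, defined by a formula independent of $N$, that contains all subset sums of $g_1,\dots,g_{10N+5}$. For members $P,Q$ of the two norms, let $a=a(P)$ be the least $t$ with $X_t\not\sub P$, and $\infty$ if there is none. Let $b=b(Q)$ be the supremum of the $t$ with $Y_t\not\sub Q$, and $0$ if there is none. For $J\sub\{1,\dots,10N+5\}$ put $z_J=(\sum_{t\in J}x_t,0)$, and let
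$$T_J(P,Q):\quad z_J\notin G_*+P\times Q.$$

A member of a norm is comparable with every ball of that norm. So if $a<t<b$, then $P\sub X_{t-1}$ and $Q\sub Y_{t+1}$. By \eqref{indep}, $T_J$ holds whenever $J$ meets the open interval $(a,b)$. Conversely, $T_J$ fails whenever $J$ misses the closed interval $[a,b]$. Indeed, with $J'=\{t\in J;\,t>b\}$ we then have
$$z_J=\sum_{t\in J'}g_t+\Big(\sum_{t\in J\setminus J'}x_t,\ -\sum_{t\in J'}y_t\Big)\in G_*+P\times Q.$$

Put $J_d=\{10i+d;\,1\leq i\leq N\}$. Call $(P,Q)$ a \emph{position} if $T_{J_{-1}}$ and $T_{J_1}$ hold for it, while $T_{J_{-4}}$ and $T_{J_4}$ fail. For every position there is a unique $i\in\{1,\dots,N\}$, its \emph{number}, with
$$10i-4\leq a<10i<b\leq10i+4.$$
Every $i$ occurs: take $P$ between $X_{10i-4}$ and $X_{10i-3}$, and $Q$ between $Y_{10i+4}$ and $Y_{10i+3}$.

If $(P,Q)$ and $(P',Q')$ have numbers $i$ and $j$, then $i<j$ if and only if $T_{J_5}(P,Q')$. For $S\sub\{1,\dots,N\}$, we have $i\in S$ if and only if $T_{10S}(P,Q)$. Thus the positions, modulo a definable equivalence, form a linear order of size $N$. Each $z$ defines the set of the numbers of positions with $z\notin G_*+P\times Q$, and all subsets arise in this way. The formulas do not depend on $N$, so saturation finishes the proof.
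\end{proof}

\subsection{Relations between chains}\label{sec:rel}

A binary relation $R$ between linear orders is \emph{monotone} if $s'\leq s$, $R(s,t)$ and $t\leq t'$ imply $R(s',t')$. On a product of linear orders $T_1\times\dots\times T_k$, an \emph{elementary relation} is an arbitrary unary relation in one coordinate or a monotone relation between two coordinates. A relation is \emph{tame} if it is determined by the truth values of a small set of elementary relations. A function is tame if its graph is. No definability in $\M$ is required.

Small sets, such as $\R^n$ or its power set, are regarded as linear orders in any way. Monotone maps, $\max$, arbitrary maps from one linear order to a small set, and arbitrary operations on small sets are tame. The following argument is that of \cite[Proposition 4.1]{Sim}.

\begin{lem}\label{tame}
Tame relations are closed under Boolean operations, quantifiers and substitution of tame functions.
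\end{lem}

\begin{proof}
It is enough to eliminate a quantifier $\exists t$. Fix the truth values of the elementary relations; there is a small number of ways to do so. The resulting conditions on $t$ have the form $t\in U\cap\bigcap_i(F_i(t_i)\cap L_i(t_i))$. Here $F_i(t_i)$ is a final segment decreasing with $t_i$, and $L_i(t_i)$ is an initial segment increasing with $t_i$. Such a $t$ exists if and only if $U\cap F_i(t_i)\cap L_j(t_j)\neq\emptyset$ for all $i,j$. Each of these relations is elementary.
\end{proof}

For the rest of this section, except in Lemma \ref{compact}, we assume that $\M$ is narrow. Call a family \emph{admissible} if it lies in a constructed family. Admissible families have finite breadth, and are closed under pp-operations, $\K\mapsto\K^\cap$ and $\K\mapsto\K^\cup$.

\begin{lem}\label{normal}
Let $\Phi$ be a pp-operation and let $Y_1,\dots,Y_k$ range over admissible chains. Then $\Phi(Y_1,\dots,Y_k)=V_1\cap\dots\cap V_N$, where each $V_j$ is a tame function of $Y_1,\dots,Y_k$ with values in a complete admissible chain.
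\end{lem}

\begin{proof}
Each $Y_i$ is the intersection of the least members containing it in the chains of a constructed family, and these depend monotonically on $Y_i$. So we may assume that we are in the setting of \eqref{cornereq}. Put $V_j=\bigcap\{\Phi(Z);\,Z\in\ZZ_j,\ Z\geq(Y_1,\dots,Y_k)\}$. The sets $\{Z\in\ZZ_j;\,Z_i\supseteq Y_i\}$ are final segments of a chain. Hence
$$V_j=\max_i\bigcap\{\Phi(Z);\ Z\in\ZZ_j,\ Z_i\supseteq Y_i\},$$
which is a maximum of monotone maps.
\end{proof}

\begin{lem}\label{index}
Let $X_1,\dots,X_k,Y$ range over admissible chains in $M^n$, and put $K(X)=\bigcap_iX_i$. The index $[K(X):K(X)\cap Y]\in\N\cup\{\infty\}$ is a tame function of $X_1,\dots,X_k,Y$.
\end{lem}

\begin{proof}
Fix $m$. We show that the relation ``the index is at most $m$'' is a finite Boolean combination of elementary relations. By propositional compactness, it suffices to do so on finite subchains, with a combination whose shape does not depend on the subchains.

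So let the chains be finite. Call $Z$ \emph{essential} if $K(Z)\neq\sum_{Z'<Z}K(Z')$. Then $K(X)$ is the sum of the $K(Z)$ over essential $Z\leq X$. Let $(Z^t)$ be a homogeneous antichain of essential tuples, and choose $g_t\in K(Z^t)$ outside the corresponding sum. Put
$$P_t=\bigcap_{i\in I^+\cup I^0}Z^t_i,\qquad Q_t=\bigcap_{i\in I^-\cup I^0}Z^t_i.$$
Then $g_s\in P_{t-1}+Q_{t+1}$ for $s\neq t$. If $g_t=p+q$ with $p\in P_{t-1}$ and $q\in Q_{t+1}$, then $p\in P_{t-1}\cap Q_t$ and $q\in P_t\cap Q_{t+1}$, contrary to the choice of $g_t$. Admissible families have finite breadth, so the size of antichains of essential tuples has a bound $N$ independent of the finite subchains.

By Dilworth's theorem the essential tuples form chains $\ZZ_1,\dots,\ZZ_N$. Put $K_{ij}(X_i)=\sum\{K(Z);\,Z\in\ZZ_j,\ Z_i\sub X_i\}$. For fixed $j$, all these groups lie in one chain, and
$$K(X)=\sum_jK_j,\qquad\text{where }K_j=\min_iK_{ij}(X_i).$$
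For $h\leq m$, the relation $[K_{ij}(X_i)+Y:Y]\leq h$ between $X_i$ and $Y$ is monotone. These relations decide whether all the indices $n_j=[K_j+Y:Y]$ are at most $m$, and if so, they give their values. If some $n_j$ exceeds $m$, so does our index. Otherwise $K_j+Y$ is determined by $Y$ and $n_j$, because its possible values for a given $Y$ form a chain. So for each choice of $n_1,\dots,n_N\leq m$, what remains is a unary condition on $Y$.
\end{proof}

\subsection{Leading terms}\label{sec:lead}

An order is determined by its convex subgroups and the sign of a real leading coefficient. Since $\R$ is small, we can treat leading coefficients as colours. The difficulty is to show that leading terms exist for an arbitrary admissible chain.

For a convex subgroup $C$, let $C^+$ be the least convex subgroup properly containing $C$. If there is none, put $C^+=C$. Fix an order preserving homomorphism $\nu_C:C^+\to\R$ with kernel $C$. Its image is discrete or, by saturation, all of $\R$.

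Attach an order of $\M$ to each coordinate of $M^n$. A \emph{box} is a product of convex subgroups for these orders. For $r\in M^n$ with nonnegative coordinates, put $[r]=\prod_l[-r_l,r_l]$.

\begin{lem}\label{compact}
Let $\K$ be gauged, and suppose that the family of all $Y+B$, with $Y\in\K$ and $B$ a box, has finite breadth.
\begin{enumerate}[a)]
\item Let $\U\sub\K$ be a nonempty chain and $B$ a box with $x\in Y+B$ for all $Y\in\U$. Then there is $r\in B$ with $x\in Y+[r]$ for all $Y\in\U$.
\item Let convex subgroups $C_l$ be given for $l$ in a set $L$ of coordinates. Let $C=\prod_{l\in L}C_l$ and $B=\prod_{l\in L}C_l^+$, both padded by zeros, and let $\nu=(\nu_{C_l})_l:B\to\R^L$. If $C\sub Y\in\K$, then $\nu(Y\cap B)$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{approx} to the gauge $D_m(e)+[2^mr]$. It gives $N$ and $m$ such that, with $k=2^{m+1}$, there are no $g_t,e_t,r_t$ $(t\leq N)$ with
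\begin{equation}\label{forbid}
g_s\in D_0(e_t)+[2r_t]\ \ (s\neq t),\qquad g_t\notin D_m(e_t)+[kr_t].
\end{equation}

a) Suppose not. Choose recursively $Y_0\supseteq Y_1\supseteq\cdots$ in $\U$ and $a_t,r_t\in B$ with
$$x-a_t\in Y_t,\qquad a_0,\dots,a_t\in[r_t],\qquad x\notin Y_{t+1}+[(k+1)r_t].$$
Put $g_t=a_{t+1}-a_t$. Then $g_s\in[2r_t]$ for $s<t$, and $g_s\in Y_{t+1}$ for $s>t$. Also $g_t\notin Y_{t+1}+[kr_t]$, since $x=(x-a_{t+1})+g_t+a_t$. Choosing $\gen{e_t}\sub Y_{t+1}$ with $g_{t+1},\dots,g_N\in D_0(e_t)$ gives \eqref{forbid}.

b) The group $\nu(B)$ is closed. So suppose that $x\in B\setminus Y$ and $\nu(x)$ is in the closure of $\nu(Y\cap B)$. Let $P$ be the set of $r\in B$ that have positive image in the coordinates where $\nu_{C_l}$ is onto $\R$, and are zero in the other coordinates. As $C\sub Y$, we have $x\in Y+[r]$ for every $r\in P$. A countable intersection of sets $[r]$, $r\in P$, lies in $C$. So by saturation, for each definable $D\sub Y$ there is $r\in P$ with $x\notin D+[(k+1)r]$.

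Start with $y_0=0$. Given $y_0,\dots,y_t\in Y$, choose $\gen{e_t}\sub Y$ such that $D_0(e_t)$ contains them and their differences. Choose $r_t\in P$, below the earlier ones, with $x\notin D_{m+1}(e_t)+[(k+1)r_t]$. Choose $y_{t+1}\in Y$ with $x-y_{t+1}\in[r_t]$. Put $g_t=y_{t+1}-y_t$. Then $g_s\in D_0(e_t)$ for $s<t$, and $g_s\in[2r_t]$ for $s>t$. Since $x=(x-y_{t+1})+g_t+y_t$, we again obtain \eqref{forbid}.
\end{proof}

A \emph{flag} is a complete admissible chain $\Y$ in some $M^n$, with an order attached to each coordinate. For $Y\in\Y$, let $\prod_lc_l(Y)$ be the largest box contained in $Y$, and put
$$Y^\sharp=Y+\prod_lc_l(Y)^+.$$
The map $Y\mapsto Y^\sharp$ is monotone. For $r\in\R^n$, let $Y[r]$ be the coset $Y+u$, where $u_l\in c_l(Y)^+$ and $\nu_{c_l(Y)}(u_l)=r_l$. If there is no such $u$, let $Y[r]=\emptyset$. If $z\in Y[r]$, we call $r$ a \emph{name} of $z$ at $Y$. Names at $Y$ are additive, and those of a given element form a coset of the group $O(Y)$ of names of $0$. If $\M$ has no order, we put $c_l(Y)=c_l(Y)^+=0$ throughout, and the next lemma is trivial.

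\begin{lem}\label{least}
For every $z\in M^n$ there is a least $Y\in\Y$ with $z\in Y^\sharp$.
\end{lem}

\begin{proof}
Let $\U=\{Y\in\Y;\,z\in Y^\sharp\}$ and $Y_0=\bigcap\U$. After replacing $\U$ by a nonempty initial segment, each $c_l$ is either constant on $\U$ or has no least value there. Let $L$ be the set of coordinates of the first kind, with constant values $C_l$, and define $C,B,\nu$ as in Lemma \ref{compact}b). Then $C\sub Y_0$ and $B\sub Y_0^\sharp$.

For $Y\in\U$, choose $Y'\sub Y$ in $\U$ with $c_l(Y')\subsetneq c_l(Y)$ for all $l\notin L$. Then $z\in(Y')^\sharp\sub Y+B$. By Lemma \ref{compact}, the sets $\nu((z+Y)\cap B)$, $Y\in\U$, are closed and all meet one compact set. They form a chain, so they have a common point $\nu(a)$. As $C\sub Y_0$, we get $z-a\in Y_0$, and hence $z\in Y_0^\sharp$.
\end{proof}

Denote this least $Y$ by $w(z)$, and let $\rho(z)\sub\R^n$ be the set of names of $z$ at $w(z)$. The pair $(w(z),\rho(z))$ is the \emph{leading term} of $z$. Clearly $w(z\pm z')\sub\max(w(z),w(z'))$.

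We will use the following rule for changing levels. Let $\prod C_l\sub Y$ be a box, and let $u_l\in C_l^+$ and $r_l=\nu_{C_l}(u_l)$. Then
\begin{equation}\label{rule}
u\in Y[r'],\quad\text{where } r'_l=r_l\text{ if }C_l=c_l(Y),\text{ and }r'_l=0\text{ otherwise}.
\end{equation}
In particular, this rule turns a name of $z$ at $w(z)$ into a name $r'$ at any $Y\supseteq w(z)$. So $z\in Y[r]$ if and only if $w(z)\sub Y$ and $r-r'\in O(Y)$. Consequently,
\begin{equation}\label{member}
\text{``$z\in Y[r]$'' is a tame relation in $w(z)$, $\rho(z)$, $Y$ and $r$.}
\end{equation}

\subsection{Definable sets in the narrow case}\label{sec:qe}

\begin{prop}\label{qe}
Let $\M$ be narrow and let $S\sub M^n$ be $\emptyset$-definable. There are flags $\Y_1,\dots,\Y_k$, integer matrices $\lambda_1,\dots,\lambda_k$ and a tame relation $R$ such that
$$x\in S\ \Leftrightarrow\ R\big((w_j(\lambda_jx),\rho_j(\lambda_jx))_{j\leq k}\big),$$
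where $(w_j,\rho_j)$ is the leading term with respect to $\Y_j$.
\end{prop}

\begin{proof}
Sets of this form are closed under Boolean operations and linear substitutions. For a subgroup $G$ of the language, or $G=\{0\}$, use the flag $\{G,M^n\}$ and \eqref{member}. The relation $x\preceq x'$ says that every member of a basic chain containing $x'$ contains $x$, so \eqref{member} and Lemma \ref{tame} apply. For the flag of convex subgroups, $\rho(x)$ is a single real number with the sign of $x$.

It remains to eliminate $\exists y$ from a set $S\sub M^n\times M$ of the given form. For $Y\in\Y_j$, put $Y^\flat=\bigcup\{(Y')^\sharp;\,Y'\in\Y_j,\ Y'\subsetneq Y\}$. Apart from the empty value at the least $Y$, this is a monotone map to an admissible chain. Now $(\exists y)(x,y)\in S$ if and only if there are $Y_j\in\Y_j$ and $r_j$ with $Y_j[r_j]\neq\emptyset$ and $R((Y_j,r_j+O(Y_j))_j)$ such that
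\begin{equation}\label{cover}
E\not\sub\bigcup_jE_j,\quad\text{where}\quad E=\bigcap_j\{y;\,\lambda_j(x,y)\in Y_j[r_j]\},\quad E_j=\{y;\,\lambda_j(x,y)\in Y_j^\flat\}.
\end{equation}
By Lemma \ref{tame}, it suffices to show that \eqref{cover} is a tame relation in the $Y_j,r_j$ and finitely many leading terms of $x$. We distinguish cases according to which $Y_j$ are least, and omit the corresponding $E_j$.

The sets $E$ and $E_j$ are empty or are cosets of
$$K=\bigcap_j\{y;\,\lambda_j(0,y)\in Y_j\}\quad\text{and}\quad K_j=\{y;\,\lambda_j(0,y)\in Y_j^\flat\}.$$
By Neumann's lemma, the $E_j$ with $[K:K\cap K_j]$ infinite can be removed from any cover of $E$. By inclusion and exclusion, \eqref{cover} is then determined by the indices $[K:K\cap\bigcap_{j\in J}K_j]$ and by which of the sets $E\cap\bigcap_{j\in J}E_j$ are nonempty. The indices are products of indices of the kind in Lemma \ref{index}, so they are tame functions of the $Y_j$.

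Fix $J$. Let $H$ be the group of all $(x,u_1,\dots,u_k)$ for which there is $y$ with
$$\lambda_j(x,y)-u_j\in Y_j\ \text{ for all }j,\qquad\lambda_j(x,y)\in Y_j^\flat\ \text{ for }j\in J.$$
Choose $u=(u_1,\dots,u_k)$ with each $u_j$ as in the definition of $Y_j[r_j]$. Then $E\cap\bigcap_{j\in J}E_j\neq\emptyset$ if and only if $(x,u)\in H$.

By Lemma \ref{normal}, $H$ is a finite intersection of groups $V$, each a tame function of the $Y_j$ with values in a complete admissible chain. Make this chain a flag by attaching to the coordinates of $u_j$ the orders of $\Y_j$, and to those of $x$ any orders. The group $V$ contains $0\times\prod_jY_j$. So \eqref{rule} gives a name $r'$ of $(0,u)$ at $V$ that is a tame function of the $Y_j,r_j$. Finally, $(x,u)\in V$ if and only if $(x,0)\in V[-r']$, and \eqref{member} applies.
\end{proof}

\begin{prop}\label{nip}
A narrow linear structure is NIP.
\end{prop}

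\begin{proof}
Let a relation $S(a,b)$ be given as in Proposition \ref{qe}, and suppose that it has the independence property. By saturation there are sequences $(a_i)$ of every small length all of whose subsets are cut out by sets $S(\cdot,b)$.

For each flag, with its matrix $\lambda$, put $d_{ij}=\lambda(a_i-a_j,0)$, and let $w_0(z)$ be the least member of the flag containing $z$. Colour each increasing triple of indices by the following data about its three differences $d$ in all the flags:
\begin{itemize}
\item the sets $\rho(d)$;
\item the truth values at the $w(d)$ of the elementary relations that determine $R$;
\item the inclusions among the $w(d)$, among the $w_0(d)$, and among the $c_l(w(d))$.
\end{itemize}
Let $\theta\geq2^{\aleph_0}$ be a small bound for the number of colours and of elementary relations. By the Erd\H os--Rado theorem $\beth_2(\theta)^+\to(\theta^+)^3_\theta$, we may assume that the sequence has length $\theta^+$ and that all triples have the same colour. Fix $b$. We show that $S(a_i,b)$ is eventually constant, which is a contradiction.

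Consider one flag and put $z_i=\lambda(a_i,b)$. By homogeneity and the ultrametric inequality, the values $w(d_{ij})$, $i<j$, are of one of three types. They are constant; or they equal $\delta_j$ for a strictly increasing sequence $(\delta_j)$; or they equal $\delta_i$ for a strictly decreasing sequence $(\delta_i)$. The same holds for $w_0$.

In the increasing type, either $\delta_j$ eventually exceeds $w(z_0)$, and then $w(z_j)=\delta_j$ from there on, or $w(z_j)=w(z_0)$ for all $j$. In the other two types, if $w(z_i)\neq w(d_{i,i+1})$ for some $i$, then $w(z_j)$ is the larger of the two for all $j>i$. So on a tail the sequence $Y_i=w(z_i)$ is either constant, or strictly monotone and equal to $w(d_{0i})$ or to $w(d_{i,i+1})$.

It follows that each of our elementary relations among the values $Y_i$ of the various flags is eventually constant. For nonconstant arguments this holds by homogeneity. For one constant and one nonconstant argument it holds by monotonicity.

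It remains to see that $\rho(z_i)$ is eventually constant. There are a cofinal set $\Lambda$ in the tail and a single $r$ with $z_j\in Y_j[r]$ for all $j\in\Lambda$.

Suppose that $Y_i=Y$ is constant. Then $w_0(d_{ij})\sub Y$ for $i,j\in\Lambda$. For each of the three types of $w_0$, this inclusion extends to all sufficiently large $i,j$. So the $z_i$ are eventually congruent modulo $Y$ and have the same names.

Suppose that $(Y_i)$ is strictly monotone. By homogeneity each $c_l(Y_i)$ is constant or strictly monotone. For large $i$, choose $j\in\Lambda$ with $Y_j\subsetneq Y_i$. By \eqref{rule}, $z_j$ has a name $r'$ at $Y_i$ that does not depend on $i,j$. Moreover $w(d_{ij})=Y_i$, and $\rho(d_{ij})$ does not depend on $i,j$. Hence $\rho(z_i)=\rho(d_{ij})+r'$ is constant.

Since $\theta^+$ is regular, all these data are constant on one tail.
\end{proof}

This completes the proof of Theorem \ref{main}.

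\section{NIP models of linear arithmetics}\label{sec:la}

A model of $\LA_\kappa$, with negative elements added, is a linear structure with one order and no valuation. By induction, it satisfies the \emph{least number principle}: every nonempty definable set of nonnegative elements has a minimum. Under this principle, limits of chains produce no new groups, and our criterion concerns only systems of linear equations and inequalities. Let $\CC$ be the chain of convex subgroups.

\begin{prop}\label{la}
Let $\M$ be a $\beth_\omega$-saturated linear structure with one order and no valuation that satisfies the least number principle. The following are equivalent:
\begin{enumerate}[1)]
\item $\M$ is NIP.
\item For every group $G$ defining a pp-operation, the formula
$$\varphi(x;z):\quad(\exists y)\Big((x,y)\in G\ \&\ \bigwedge_i|y_i|\leq z_i\Big)$$
is NIP.
\item No group $\Phi(C_1,\dots,C_k)$, with $\Phi$ a pp-operation and $C_i\in\CC$, contains an infinite ladder with factors from $\CC$.
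\end{enumerate}
If they fail, $\M$ interprets an infinite model of $\Tfin$.
\end{prop}

\begin{proof}
1)$\Rightarrow$2) is trivial.

2)$\Rightarrow$3): By \eqref{indep}, such a ladder gives a family $\Psi(\CC,\dots,\CC)$ of infinite breadth. Let $\varphi$ belong to $\Psi$, and take $x_i$ and boxes $B_i$, $i\leq N$, with $x_i\in\Psi(B_j)\Leftrightarrow i\neq j$. Choose $z_j\in B_j$ so large that $\varphi(x;z_j)$ holds for all subset sums $x$ of the $x_i$ with $i\neq j$. Then $\varphi(\sum_{i\in J}x_i;z_j)$ holds if and only if $j\notin J$.

3)$\Rightarrow$1): By Lemma \ref{corners}, the corners of each family $\Phi(\CC,\dots,\CC)$ form finitely many chains $\ZZ_j$. So all these families have finite breadth.

We claim that $\Phi$ commutes with intersections in each argument. Let $G$ define $\Phi$, and let $x\in\Phi(C,C_2,\dots,C_k)$ for all $C$ in a nonempty set $\U\sub\CC$. Apply Lemma \ref{compact}a) to the element $(x,0)$, the groups $G+(0\times C\times0)$ and the box $0\times0\times C_2\times\dots\times C_k$. We get $r_i\in C_i$ such that the definable set
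$$\{|y_1|;\ (x,y)\in G,\ |y_i|\leq r_i\text{ for }i>1\}$$
meets every $C\in\U$. Its minimum lies in $\bigcap\U$, which proves the claim.

Applying the claim to one argument after another, we see that the completion of $\Phi(\ZZ_j)$ consists of $M^n$ and members of $\Phi(\CC,\dots,\CC)$. So the resulting regular family lies in another family $\Psi(\CC,\dots,\CC)$. Regular families are closed under intersections and directed unions. By induction, every generated family therefore lies in some $\Psi(\CC,\dots,\CC)$ and has finite breadth. Theorem \ref{main} finishes the proof.
\end{proof}

\section{A wild ordered difference group}\label{sec:diff}

An ordered abelian group with an order preserving automorphism $\sigma$ is \emph{$\omega$-increasing} if $\sigma x>nx$ for all $x>0$ and $n\in\N$. Question 5.9(2) of \cite{CH} asks whether all such groups are NIP. The example of \cite{GP} uses two scalars and does not settle this.

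\begin{prop}
There is an $\omega$-increasing ordered difference group that has $\mathrm{TP}_2$ and the $k$-independence property for every $k$.
\end{prop}

\begin{proof}
Let $R=\Z[\sigma,\sigma^{-1}]$, $\tau=\sigma-1$ and $\mathfrak m=(2,\tau)$. In the free $R$-module with basis $z_t,w_t$ $(t\in\N)$ put
$$\Gamma_t=\mathfrak mz_t\oplus Rw_t,\qquad\Gamma=\bigoplus_t\Gamma_t,\qquad b_t=\tau z_t+2w_t.$$
Order $\Q(\sigma)$ so that $\sigma>\Q$. Order $\Gamma\otimes_R\Q(\sigma)$ lexicographically with respect to the basis
$$\cdots\ll b_1\ll b_0\ll z_0\ll z_1\ll\cdots.$$
Then $\Gamma$ is $\omega$-increasing. The definable group
$$G=\{(x,y);\ (\exists u,v)(\tau u=2v\ \&\ x-u\in\mathfrak m\Gamma\ \&\ y-v\in\mathfrak m\Gamma)\}$$
contains $g_t=(2z_t,b_t)$.

Project to $\Gamma_t/\mathfrak m\Gamma_t$, which has the $\mathbb F_2$-basis $2z_t,\tau z_t,w_t$. The elements $2$ and $\tau$ are coprime in the factorial ring $R$. So the solutions of $\tau u=2v$ in $\Gamma_t$ are the pairs $(2\zeta,\tau\zeta)$ with $\zeta\in Rz_t+Rw_t$, and the image of $G$ is spanned by $(2z_t,\tau z_t)$. Coprimality also gives $\Gamma_t\cap\Q(\sigma)b_t=Rb_t$. Hence an element with $|x|\leq nz_{t-1}$ projects to a multiple of $\tau z_t$. An element with $|y|\leq nb_{t+1}$ projects to $0$. Therefore, for all $n$ and all $t\geq1$,
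$$(2z_t,0)\notin G+[-2nz_{t-1},2nz_{t-1}]\times[-nb_{t+1},nb_{t+1}].$$
In a saturated elementary extension, the $g_t$ and the convex subgroups generated by $2z_t$ and $b_t$ thus form a continued fraction with two norms. Apply Lemma \ref{mso}.
\end{proof}

\section{Open problems}

Can the group $G$ in condition 3) of Theorem \ref{main} always be taken definable? Which linear structures with the independence property interpret a nonstandard initial segment of arithmetic with multiplication?

Does Corollary \ref{collapse} hold for ordered groups that are not abelian?

\end{document}
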